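\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}

\begin{document}

\title{Optimal Discrimination of $N$ Entangled States Locally
with a Resource of Schmidt Rank $N-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two pure states shared among separated parties can be discriminated optimally by local operations and classical communication (LOCC), but three in general cannot. We show that any $N$ pure states can be discriminated optimally by one-way LOCC if each link of a tree connecting the parties carries a maximally entangled pair of Schmidt rank $N-1$. This holds for conclusive discrimination and every other criterion, for all priors, and in all local dimensions, finite or infinite. The known results are the case $N=2$, and one ebit per link suffices for any three states. For one-way protocols the rank $N-1$ cannot be lowered. On a star network with about $\log N$ parties, unlimited two-way communication saves at most $\log\log N+O(1)$ ebits per link in the worst case. If each state only has to be identified with nonzero probability, the exact worst-case rank is the largest $m$ with $m(m+1)/2\le N$.
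\end{abstract}

\maketitle

%-------------------------------------------------------------
Separated parties who want to identify a shared quantum state face two obstacles. Non-orthogonal candidates cannot be told apart with certainty by any measurement, and the best measurement may be a joint one. For two pure states the second obstacle is absent. Walgate et al.\ \cite{Walgate} proved this for orthogonal states, and Virmani et al.\ \cite{Virmani} for minimum-error discrimination. Chen and Yang \cite{CY} proved it for conclusive discrimination with equal priors, and Ji et al.\ \cite{Ji} treated arbitrary priors. Hayashi et al.\ \cite{Hayashi} reproduced locally all measurements with three rank-one elements on a two-dimensional subspace. The strongest result in this line is due to Croke \cite{Croke} and to Nakahira and Usuda \cite{NU}: every measurement on a two-dimensional subspace of a finite-dimensional multipartite system can be performed by one-way LOCC. Two orthogonal states in infinite dimensions are treated in \cite{Ogata,GA}.

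The statement fails for three states, since three Bell states are not locally distinguishable \cite{Ghosh}. One can then restrict the ensemble, as Lim \cite{Lim} did for orthogonal maximally entangled states of large dimension, or one can supply entanglement. The amount required has been studied for particular families \cite{Cohen,BCJ,BHN}, for complete bases \cite{Akibue}, and for identifying generic states with nonzero probability \cite{LJ}. Teleporting \cite{Tele} all subsystems to one place always works, but its cost grows with the local dimensions. In this letter, we prove that a resource of Schmidt rank $N-1$ suffices for every measurement on every $N$-dimensional subspace. Rank one means no entanglement, so the case $N=2$ contains the two-state results above and extends them to infinite dimensions. We then prove lower bounds, which match exactly for one-way protocols and to leading order for unrestricted multipartite LOCC.
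\medskip

Let Alice and Bob hold one copy of an unknown state from a known subspace $V\subset\Hs_A\otimes\Hs_B$ of dimension $N\ge2$. The local spaces are separable and may be infinite-dimensional. The parties also share a pure resource state of finite dimension, usually
\begin{equation}
\ket{\Phi_r}=\frac1{\sqrt r}\sum_{i=1}^{r}\ket i\ket i ,
\end{equation}
which contains $\log r$ ebits and allows them to teleport an $r$-dimensional system. Logarithms are to base 2. A protocol \emph{reproduces} a POVM $\{E_x\}$ on $V$, with finitely many outcomes, if it outputs $x$ with probability $\bra\psi E_x\ket\psi$ for every state $\ket\psi\in V$.

In a discrimination problem, $V$ is the span of the candidates, or of their supports if they are mixed. A conclusive measurement may answer ``don't know'' but never names a wrong state. Reproducing the best conclusive POVM attains the global optimum, and the same is true for any other criterion based on the outcome probabilities. Since outcomes can be merged afterwards, we assume that each $E_x$ has rank one.

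Let $W:V\to\Hs_A\otimes\Hs_B$ be a linear map. At the start of a protocol it is the inclusion. A POVM element $F$ of Alice acts on $V$ as
\begin{equation}
\Gamma(F)=W^\dagger(F\otimes\openone)W .
\end{equation}
We call a pair $(F,w)$ \emph{admissible} if $F\ge0$ is bounded, $w=(w_x)$ is a list of nonnegative numbers, and
\begin{equation}
\Gamma(F)=\sum_x w_xE_x . \label{adm}
\end{equation}
As we will see, this condition ensures that the desired measurement can still be completed after the outcome $F$. Keeping the measurement completable is also the strategy of \cite{Croke}. Our first lemma lowers the rank of $F$ under this constraint. It uses a dimension count of the kind found in the study of extreme channels \cite{Choi} and semidefinite programs \cite{Pataki}, applied to $F$ and $w$ together.
\medskip

\textbf{Lemma 1} An admissible pair $(F,w)$ with $F$ of finite rank is a finite sum of admissible pairs whose operators have rank at most $N-1$.

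Proof: Let $r$ be the rank of $F$ and $s$ the number of nonzero $w_x$. We use induction on $r+s$, and there is nothing to prove if $r\le N-1$. Suppose $r\ge N$. Let $D$ be the real vector space of pairs $(G,v)$ such that $G$ is Hermitian and supported in the support of $F$, $v_x=0$ whenever $w_x=0$, and
\begin{equation}
\Gamma(G)=\sum_x v_xE_x . \label{lin}
\end{equation}
We claim that $\dim D\ge2$. Equation (\ref{lin}) imposes at most $N^2$ real conditions on $r^2+s$ real unknowns, which proves the claim for $s\ge2$.

If $s\le1$, then $\Gamma(F)$ has rank at most one, so it annihilates some nonzero $\ket\xi\in V$. Hence $(F^{1/2}\otimes\openone)W\ket\xi=0$, and $\Gamma(G)\ket\xi=0$ for every Hermitian $G$ supported in the support of $F$. These operators $\Gamma(G)$ therefore lie in a real space of dimension $(N-1)^2$. The solutions with $v=0$ alone then form a space of dimension at least $r^2-(N-1)^2\ge3$.

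So we can choose $(G,v)\in D$ that is not a multiple of $(F,w)$. List the $r$ eigenvalues of $F^{-1/2}GF^{-1/2}$ on the support of $F$ together with the $s$ ratios $v_x/w_x$. The smallest entry $t_-$ and the largest entry $t_+$ are different, and
\begin{align}
(F,w)={}&\frac{(G-t_-F,\;v-t_-w)}{t_+-t_-}\nonumber\\
&+\frac{(t_+F-G,\;t_+w-v)}{t_+-t_-}.
\end{align}
Both terms are admissible. In each of them the supports have not grown, and one eigenvalue or one weight has become zero. Thus $r+s$ has decreased and the induction hypothesis applies. $\Box$
\medskip

The next lemma is needed only in infinite dimensions.
\medskip

\textbf{Lemma 2} For every bounded $R\ge0$ on $\Hs_A$ there is an $F$ of finite rank with $0\le F\le R$ and $\Gamma(F)=\frac12\Gamma(R)$.

Proof: Put $\Lambda(X)=\Gamma(R^{1/2}XR^{1/2})$ for bounded Hermitian $X$. The image of $\Lambda$ is a real space of finite dimension, with a basis $\Lambda(X_1),\dots,\Lambda(X_q)$. Let $\Pi_l$ be projectors of finite rank increasing to $\openone$. As $V$ has finite dimension, $\Lambda(\Pi_lX\Pi_l)\to\Lambda(X)$ for every $X$. For large $l$ the operators $\Lambda(\Pi_lX_j\Pi_l)$ therefore form a basis of the same image, and the coefficients in
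\begin{equation}
\Lambda(\openone)-\Lambda(\Pi_l)=\sum_j y_{lj}\Lambda(\Pi_lX_j\Pi_l)
\end{equation}
tend to zero. Fix $l$ with $\sum_j|y_{lj}|\,\|X_j\|\le1$ and set $X=\Pi_l(\openone+\sum_jy_{lj}X_j)\Pi_l$. Then $X$ has finite rank, $0\le X\le2\openone$, and $\Lambda(X)=\Gamma(R)$. Take $F=\frac12R^{1/2}XR^{1/2}$. $\Box$
\medskip

The two lemmas give Alice's measurement.
\medskip

\textbf{Theorem 1} Suppose $W^\dagger W=\sum_xw_xE_x$ with $w_x\ge0$. Then there are countably many admissible pairs $(F_a,w^a)$ with
\begin{equation}
\operatorname{rank}F_a\le N-1,\quad \sum_aF_a\le\openone,\quad \sum_aw^a=w ,
\end{equation}
and $\Gamma(\openone-\sum_aF_a)=0$. Finitely many pairs suffice if $\Hs_A$ has finite dimension.

Proof: In finite dimension, apply Lemma 1 to $(\openone,w)$. Otherwise put $R_0=\openone$, let $F^{(l)}$ be the operator given by Lemma 2 for $R_{l-1}$, and put $R_l=R_{l-1}-F^{(l)}$. The pairs $(F^{(l)},2^{-l}w)$, $l\ge1$, are admissible, and we apply Lemma 1 to each of them. The leftover operator lies between $0$ and $R_l$ for every $l$, while $\Gamma(R_l)=2^{-l}W^\dagger W\to0$. $\Box$
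\medskip

It is useful to compare this with Choi's theorem \cite{Choi} that an extreme channel with an $N$-dimensional input needs at most $N$ Kraus operators. In finite dimensions, that theorem gives Alice a POVM with elements of rank at most $N$ which reveal nothing about the state. This bound leaves one ebit even for two states. Rank $N-1$ becomes possible because Alice may learn something, provided that it is compatible with the desired measurement. Our main result is the following.
\medskip

\textbf{Theorem 2} Let $V$ be an $N$-dimensional subspace of a system shared by finitely many parties. Connect the parties by any tree and place $\ket{\Phi_{N-1}}$ on each link. Then every POVM on $V$ is reproduced exactly by a one-way LOCC protocol in which each party acts once. In particular, any $N$ pure states with any priors can be conclusively discriminated with the globally optimal probability.

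Proof: Consider two parties first. Apply Theorem 1 with $W$ the inclusion and all $w_x=1$. Since $F_a$ has rank at most $N-1$, it equals $L_a^\dagger L_a$ for some $L_a:\Hs_A\to\Cx^{N-1}$. Alice measures with the Kraus operators $L_a$, and the leftover outcome never occurs on $V$. She teleports her output to Bob and tells him $a$. Bob now holds the whole unnormalized state $W_a\ket\psi$, where
\begin{equation}
W_a=(L_a\otimes\openone)W,\qquad W_a^\dagger W_a=\sum_xw^a_xE_x . \label{inv}
\end{equation}
Let $W_a^+$ be the Moore--Penrose inverse of $W_a$. Bob measures the positive operators
\begin{equation}
B^a_x=w^a_x\,(W_a^+)^\dagger E_xW_a^+ . \label{bob}
\end{equation}
By (\ref{inv}) they sum to the projector onto the range of $W_a$, and he completes them arbitrarily outside this range. The operator $W_a^+W_a$ projects onto the support of $W_a^\dagger W_a$, which contains the support of $E_x$ whenever $w^a_x>0$. Therefore
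\begin{equation}
\sum_aW_a^\dagger B^a_xW_a=\sum_aw^a_xE_x=E_x . \label{done}
\end{equation}

For more parties, choose a root of the tree and let every party act before its parent, announcing its outcome to those who act later. We maintain the following property. After the outcomes $b$, the parties who have not yet acted hold $W_b\ket\psi$, where $W_b^\dagger W_b=\sum_xw^b_xE_x$, $w^b_x\ge0$ and $\sum_bw^b_x=1$.

The next party applies Theorem 1 to $W_b$ and $w^b$. Here $A$ is everything it holds, including the systems it has received, and $B$ is everything held by the other remaining parties. It measures as above and teleports its $(N-1)$-dimensional output to its parent. This preserves the property and uses each link once. In the end the root holds the whole state, and (\ref{bob}) and (\ref{done}) apply with $b$ in place of $a$. $\Box$
\medskip

We next show that the rank cannot be lowered for one-way protocols, even when the parties may choose the direction. We use the observation of Walgate and Hardy \cite{WH} that a measurement leading to perfect discrimination must preserve orthogonality.
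\medskip

\textbf{Theorem 3} Let $N\ge3$ and $d=N-1$. For Haar-almost every set of $N$ orthonormal states in $\Cx^d\otimes\Cx^d$, perfect discrimination by one-way LOCC, in either direction, requires a resource with entanglement entropy at least $\log(N-1)$, and hence with Schmidt rank at least $N-1$.

Proof: Call a set \emph{rigid} for Alice if the conditions $\bra{\psi_k}F\otimes\openone\ket{\psi_l}=0$ for all $k\ne l$ force $F\propto\openone$. An example, with $k$ taken modulo $d$, is
\begin{align}
\ket{\psi_k}&=\tfrac1{\sqrt5}\big(2\ket k\ket0+\ket{k+1}\ket1\big),\nonumber\\
\ket{\psi_*}&=\tfrac1{\sqrt{5d}}\sum_k\big(\ket k\ket0-2\ket{k+1}\ket1\big).
\end{align}
These $d+1$ states are orthonormal. The conditions among the first $d$ states read $4F_{kl}+F_{k+1,l+1}=0$ for $k\ne l$. Applied to an off-diagonal entry of largest modulus, they show that $F$ is diagonal. The conditions involving $\ket{\psi_*}$ then give $F_{kk}=F_{k+1,k+1}$.

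Rigidity means that a certain linear system for $F$ has rank $d^2-1$, so some minor of that size is nonzero in the example. Apply a unitary from $\mathrm U(d^2)$ to all the states. The minor becomes a real analytic function on this connected group. It is not identically zero, so it vanishes only on a set of measure zero. Thus almost every set is rigid for Alice and, by symmetry, also for Bob.

Take such a set and a resource $\ket\tau_{A'B'}$, and let Alice act first. We may refine her POVM on $AA'$ to rank-one elements $\ket{\alpha_a}\bra{\alpha_a}$. The maps $L_a=\langle\alpha_a|\tau\rangle$ from $A$ to $B'$ satisfy $\sum_aL_a^\dagger L_a=\openone$. Bob is left with the states $(L_a\otimes\openone)\ket{\psi_k}$, which must be orthogonal. By rigidity, every $L_a$ is a multiple of an isometry.

Now let Alice apply the same measurement with $A$ taken to be half of a locally prepared $\ket{\Phi_d}$. Every outcome leaves her sharing a maximally entangled state of rank $d$ with Bob. Entanglement entropy cannot increase on average under LOCC, so $\ket\tau$ contains at least $\log d$ ebits. $\Box$
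\medskip

The need for rank $N-1$ persists for non-orthogonal states. Fix a set as in the proof, equal priors, and the resource $\ket{\Phi_{N-2}}$. After the $L_a$ are normalized, the pair formed by $\sum_aL_a^\dagger L_a$ and the success probability ranges over the convex hull of a compact set in finite dimensions. So the best one-way success probability $p$ is attained, and $p<1$. Moving each state by at most $\delta$ in trace distance raises it to at most $p+\delta$. The global conclusive probability is at least the smallest eigenvalue of the Gram matrix \cite{Chefles1}, which tends to $1$ as $\delta\to0$.

Theorem 3 leaves open whether many rounds of communication could save most of the entanglement. We now show that with many parties they cannot. Let each of $P\ge2$ parties have levels $0,1,\dots,n$. Write $\ket{k,u}$ for the product state in which party $u$ is in level $k\ge1$ and all others are in level $0$. Consider the $N=nP$ orthonormal states
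\begin{equation}
\ket{\psi_{kj}}=\frac1{\sqrt P}\sum_{u=1}^Pe^{2\pi iju/P}\ket{k,u}, \label{photon}
\end{equation}
with $1\le k\le n$ and $1\le j\le P$. Such single-excitation states occur in quantum telescope arrays \cite{Khab}.

The idea is that a protocol which finds $j$ cannot reveal who holds the excitation. Each party must therefore disclose as much about $k$ when it is not the holder as when it is. Information about $k$ disclosed by the others, however, uses up the holder's entanglement. This last step is in the spirit of the bound of Badzi\c{a}g et al.\ \cite{Badziag}, and publishing a message while hiding its owner has been studied classically in \cite{Brody}. Below, $h$ is the binary entropy. We use the Holevo bound, Fano's inequality and the fidelity bound on the trace distance in their standard forms \cite{NC}.
\medskip

\textbf{Theorem 4} Let the $P$ parties and any number of helpers share a pure resource state, and let $S_u$ be the entropy of the part held by party $u$. Suppose an LOCC protocol identifies the equiprobable states (\ref{photon}) with probability $1-\epsilon\ge3/4$. Then, whatever the number of rounds, $\bar S=\frac1P\sum_{u=1}^PS_u$ satisfies
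\begin{equation}
\bar S\ge\Big(1-\frac1P\Big)\log n-2\sqrt\epsilon\,\log N-4h(\sqrt\epsilon). \label{lower}
\end{equation}

Proof: The bound is continuous in $\epsilon$, so it suffices to treat finitely many rounds and outcomes. By refining the protocol we may assume that at step $t$ one participant $s_t$, determined by the earlier messages $c_{<t}$, measures with one Kraus operator per outcome and broadcasts the outcome $c_t$. The transcript $T=(c_1,c_2,\dots)$ determines the answer $(\hat k,\hat\jmath)$, where ``don't know'' is replaced by any guess. This can only lower $\epsilon$.

We run the protocol on the product input $\ket{K,U}$, with $K$ and $U$ independent and uniform. If $M_T$ is the POVM element on the span of (\ref{photon}) belonging to $T$, the joint distribution is
\begin{equation}
p(k,u,T)=\bra{k,u}M_T\ket{k,u}/N .
\end{equation}
All expectations and mutual informations refer to it.

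First we bound the information disclosed by participants other than the holder. Fix $U=u$ and replace the input by $n^{-1/2}\sum_k\ket k_R\ket{k,u}$, where measuring the reference $R$ gives $K$. The total state is pure after every message, and the entanglement between $(R,u)$ and the rest starts at $S_u$. A step by $u$ does not increase its average. A step by anyone else splits the reduced state of $(R,u)$ into an ensemble, and lowers the average entanglement by the Holevo quantity of that ensemble. This is at least the mutual information between $K$ and the new message, given the earlier messages and $U=u$. Summing over steps and averaging over $u$, the chain rule gives
\begin{equation}
I(K;T|U)\le\bar S+\Omega , \label{chain}
\end{equation}
where the holder's own contribution is
\begin{equation}
\Omega=\Ex\sum_{t:\,s_t=U}\log\frac{p(c_t|c_{<t},K,U)}{p(c_t|c_{<t},U)} .
\end{equation}

Next we show that the transcript hides $U$. Let $\sigma_{k,T}$ be the compression of $M_T$ to the span of $\ket{k,1},\dots,\ket{k,P}$, normalized to unit trace. Its diagonal is $p(u|k,T)$. Put $f=\bra{\psi_{K\hat\jmath}}\sigma_{K,T}\ket{\psi_{K\hat\jmath}}$. Then
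\begin{equation}
\Ex\big[f\,1_{K=\hat k}\big]
=\frac1N\sum_T\bra{\psi_{\hat k\hat\jmath}}M_T\ket{\psi_{\hat k\hat\jmath}}=1-\epsilon .
\end{equation}
Hence $\Pr(K\ne\hat k)\le\epsilon$ and $\Ex f\ge1-\epsilon$. The states (\ref{photon}) have uniform weights on the $P$ parties, so $p(\cdot|K,T)$ is within $\sqrt{1-f}$ of uniform in total variation. We can therefore couple $U$ to a uniform variable $U'$, independent of $(K,T)$, with
\begin{equation}
\eta=\Pr(U\ne U')\le\Ex\sqrt{1-f}\le\sqrt\epsilon .
\end{equation}
Since $\log P=H(U'|K,T)\le H(U|K,T)+H(U'|U)$, two uses of Fano's inequality give
\begin{align}
I(U;T|K)&\le h(\eta)+\eta\log P, \label{fano1}\\
I(K;T|U)&\ge(1-\epsilon)\log n-h(\epsilon). \label{fano2}
\end{align}

It remains to bound $\Omega$. For each participant $v$, helpers included, define a function of $(K,T)$ by
\begin{equation}
\lambda_v=\prod_{t:\,s_t=v}\frac{p(c_t|c_{<t},K)}{p(c_t|c_{<t})}.
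\end{equation}
Then
\begin{align}
\Omega={}&\Ex\log\lambda_U
+\Ex\sum_{t:\,s_t=U}\log\frac{p(c_t|c_{<t},K,U)}{p(c_t|c_{<t},K)}\nonumber\\
&-\Ex\sum_{t:\,s_t=U}\log\frac{p(c_t|c_{<t},U)}{p(c_t|c_{<t})}.
\end{align}
Because $s_t$ depends only on $c_{<t}$, each step contributes an average of relative entropies to each of the two sums, and these contributions are nonnegative. We drop the second sum and extend the first to all steps, obtaining
\begin{equation}
\Omega\le\Ex\log\lambda_U+I(U;T|K). \label{omega}
\end{equation}

We have $\prod_v\lambda_v=n\,p(K|T)\le n$. For any set $C$ of participants we also have $\Ex\prod_{v\in C}\lambda_v^{-1}\le1$. Indeed, multiplying $p(T|k)$ by this product replaces some of its factors $p(c_t|c_{<t},k)$ by $p(c_t|c_{<t})$, and the result sums over $T$ to at most one. It follows that
\begin{equation}
\Ex\lambda_v^{-1}\le1,\qquad \Ex\log\lambda_v\ge0,\qquad \Ex\lambda_v\le n .
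\end{equation}
Thus $\Ex\lambda_U\le\sum_{u=1}^P\Ex\lambda_u\le N$. The independence of $U'$ gives $\Ex\lambda_{U'}^{-1}\le1$ and $\Ex\log\lambda_{U'}\le\frac1P\log n$. By Jensen's inequality, $\Ex[1_{U\ne U'}\log Z]\le\eta\log(\Ex Z/\eta)$ for any positive $Z$, with the right side read as zero if $\eta=0$. Taking $Z=\lambda_U$ and $Z=\lambda_{U'}^{-1}$, we get
\begin{align}
\Ex\log\lambda_U&=\Ex\log\lambda_{U'}
+\Ex\Big[1_{U\ne U'}\log\frac{\lambda_U}{\lambda_{U'}}\Big]\nonumber\\
&\le\frac{\log n}P+\eta\log N+2\eta\log\frac1\eta . \label{lam}
\end{align}
Combining (\ref{chain}), (\ref{fano1}), (\ref{fano2}), (\ref{omega}) and (\ref{lam}) yields
\begin{align}
\bar S\ge{}&\Big(1-\frac1P\Big)\log n-\epsilon\log n-\eta\log P-\eta\log N\nonumber\\
&-h(\epsilon)-h(\eta)-2\eta\log\frac1\eta .
\end{align}
This implies (\ref{lower}), because $\epsilon,\eta\le\sqrt\epsilon\le\frac12$ and $\eta\log(1/\eta)\le h(\eta)$. $\Box$
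\medskip

For any large $N$, take $P=\lceil\log N\rceil$ and $n=\lfloor N/P\rfloor$, and add orthonormal states on new levels to bring the total to $N$. Perfect discrimination then requires
\begin{equation}
\bar S\ge\log N-\log\log N-O(1).
\end{equation}
On a star with the $P$ parties as leaves and a helper at the center, Theorem 2 uses $S_u=\log(N-1)$. So no choice of pure resource state and no amount of interaction improves the leading term.

Much less entanglement is needed if we give up optimality and ask only that each state be conclusively identified with some nonzero probability. As in Chefles' criterion \cite{Chefles2} and its assisted form \cite{LJ}, this calls for detection vectors of low Schmidt rank. For two parties their existence is a question about reflexive operator spaces, and a theorem of Li and Pan \cite{LiPan} gives the sufficient rank $\lfloor\sqrt{2(N-1)}\rfloor$. The next theorem sharpens this slightly to the exact value and holds on all links of a tree at once. Its lower bound comes from a standard triangular example. We use Gerstenhaber's theorem \cite{Gerst} that a linear space of nilpotent complex $r\times r$ matrices has dimension at most $r(r-1)/2$.
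\medskip

\textbf{Theorem 5} Let $m$ be the largest integer with $m(m+1)/2\le N$. With $\ket{\Phi_m}$ on each link of a tree, any $N$ linearly independent pure states admit a conclusive one-way LOCC measurement that identifies each of them with nonzero probability. For some $N$ orthonormal bipartite states, no LOCC protocol achieves this with a resource of Schmidt rank below $m$.

Proof: Fix a target $l$ and consider the solutions $\ket\chi$ of $\langle\psi_k|\chi\rangle=\delta_{kl}$, $k=1,\dots,N$. Finite sums of product vectors form a dense subspace and the $\ket{\psi_k}$ are independent, so some solution is such a sum. Each link divides the parties into two groups. Choose a solution $\ket\chi$ minimizing the sum of the Schmidt ranks across all links.

Fix a link, let $r$ be the rank across it, and let $\Ss$ and $\Ss'$ be the supports of $\ket\chi$ on its two sides. Every vector of $\Ss\otimes\Ss'$ can be obtained from $\ket\chi$ by an operator on $\Ss$ alone, and also by an operator on $\Ss'$ alone. Any other link leaves one of these two sides undivided, so the rank across that link does not increase. By minimality, every solution in $\Ss\otimes\Ss'$ has full rank $r$ across the fixed link.

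The operators $Y$ on $\Ss$ for which $(Y\otimes\openone)\ket\chi$ is orthogonal to all $\ket{\psi_k}$ form a space of dimension at least $r^2-N$. For each of them, $\openone+zY$ maps $\ket\chi$ to a solution and is therefore invertible for every complex $z$. So $Y$ is nilpotent. Gerstenhaber's theorem gives $r^2-N\le r(r-1)/2$, that is, $r\le m$.

Now root the tree, and let $\Ss_u$ be the support of $\ket\chi$ on party $u$ and its descendants. It lies in the tensor product of $\Hs_u$ with the spaces $\Ss_c$ of the children $c$ of $u$. Starting from the leaves, each party tests the projector onto $\Ss_u$ and, on success, teleports this space to its parent. The root tests the projector onto $\ket\chi$. All these projectors fix $\ket\chi$, so on input $\ket{\psi_k}$ all tests succeed with probability $\delta_{kl}/\langle\chi|\chi\rangle$. Choosing $l$ at random gives the required measurement.

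For the converse, take the $m(m+1)/2$ states
\begin{align}
&\ket a\ket b, && 1\le a<b\le m,\nonumber\\
&\frac1{\sqrt m}\sum_{a=1}^me^{2\pi ila/m}\ket a\ket a, && 0\le l<m,
\end{align}
and add orthonormal states on new levels if necessary. The POVM elements of an LOCC protocol are separable. With a resource of Schmidt rank $r$, they therefore act on the input as positive combinations of projectors onto vectors $\ket\chi$ of Schmidt rank at most $r$. To identify the state $l=0$, some such $\ket\chi$ must overlap it and be orthogonal to all the others. The leading $m\times m$ block of its coefficient matrix is then triangular with a constant nonzero diagonal. Hence $r\ge m$. $\Box$
\medskip

To conclude, the optimal local discrimination of two pure states is the first case of a general rule: a resource of Schmidt rank $N-1$ per link makes every measurement on an $N$-dimensional subspace local, whatever the size of the subsystems. This rank is exactly optimal for one-way protocols, and its cost in ebits is optimal to leading order among all multipartite LOCC protocols. For three states, Theorems 2 and 5 show that the worst-case rank is exactly two, with or without two-way communication. For two parties with two-way communication and $N\ge4$, our results place the worst-case rank for optimal discrimination between $m\approx\sqrt{2N}$ and $N-1$, and its exact value remains open.
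%-------------------------------------------------------------

\end{document}
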